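\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{On limit theorems for Markov random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a central limit theorem for arbitrary stationary Markov random fields on $\Z^d$. No mixing condition, correlation inequality or ergodicity is assumed. The sum of a square integrable local function over a cube is centred at its conditional expectation given the boundary and divided by the square root of the volume. For almost every boundary condition, its conditional law converges to a normal law. The variance is an invariant random variable; where it is infinite, the mass escapes to infinity.

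For Gibbs fields with a bounded interaction of finite range, the variance is finite at almost every value of the parameters. In particular, at almost every temperature and in every dimension, the energy satisfies the central limit theorem for almost every boundary condition drawn from any stationary Gibbs measure.

As applications we obtain a local limit theorem and, for almost every parameter, the asymptotic normality of the studentised maximum likelihood estimator, whether or not the Gibbs measure is unique.
\end{abstract}

\maketitle

\section{Introduction and central limit theorems}

Martingale methods give central limit theorems without any rate of mixing. For random fields, Voln\'y \cite{V19} proved that the normalised sums of a stationary square integrable field of martingale differences always converge in law, to a mixture of normal laws. The limit is normal if one generator of the $\Z^d$ action is ergodic \cite{V15}. The other limits are studied in \cite{GLV}, \cite{V26}.

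One motivation for this theory has been the central limit theorem (CLT) for Gibbs measures (cf.\ \cite{NP}, \cite{D}). But a Gibbs field is seldom a field of martingale differences, and its natural filtration need not be commuting. The usual CLTs for Gibbs fields therefore need additional information: mixing or projective conditions (\cite{Bo}, \cite{Ku}, \cite{D}), positive association \cite{Ne}, control of the zeros of the partition function \cite{IS}, or a finitary coding (cf.\ \cite{BKP}). For a general interaction such information is available only in perturbative regimes.

Here we ask whether the Markov property alone forces convergence, as the martingale property does. We show that it does, once the contribution of the boundary is subtracted.

Let $(T_x)_{x\in\Z^d}$ be a measure preserving action on a standard probability space $(\Omega,\mathcal A,\mu)$. We write $U_xg=g\circ T_x$ and denote by $\cI$ the $\sigma$-algebra of invariant sets. Let $\xi_x=\xi\circ T_x$ be a random field with values in a standard Borel space $S$. We allow a random environment, that is, a $\sigma$-algebra $\cE$ with $T_x^{-1}\cE=\cE$ for all $x$; it may be trivial. For $A\subset\Z^d$ and finite $\La\subset \Z^d$ put
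$$
\cF_A=\cE\vee\sigma(\xi_x:x\in A),\qquad \cG_\La=\cF_{\Z^d\setminus\La},\qquad E_\La=E(\,\cdot\,|\,\cG_\La).
$$
We assume $\mathcal A=\cF_{\Z^d}$. Distances in $\Z^d$ are taken in the maximum norm. We fix an integer $r\ge1$ and denote by $\La^r$ the set of points at distance at most $r$ from $\La$. The field is {\it Markov} if, for every finite $\La$ and every bounded $\cF_{\La^r}$-measurable $g$, the function $E_\La g$ is $\cF_{\La^r\setminus\La}$-measurable.

Let $W=\{0,\dots,r\}^d$ and let $f$ be integrable and $\cF_W$-measurable. As $r$ can be increased, $f$ may depend on any finite number of sites. Define
$$
H_\La=H_\La(f)=\sum_{x:\,(x+W)\cap\La\ne\emptyset}U_xf,\qquad D_\La=H_\La-E_\La H_\La .
$$
If $R$ is a rectangle with sides $n_1,\dots,n_d$, then $H_R$ is an ordinary partial sum over a rectangle. It has $|R|_r=\prod_q(n_q+r)$ terms. By $R\to\infty$ we mean $\min_q n_q\to\infty$. Finally, $\La_n=\{-n,\dots,n\}^d$.

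\begin{theorem}
Let $(\xi_x)$ be a stationary Markov field and let $f\in L^2(\cF_W)$ be real. The limit
\begin{equation}\label{eta}
\eta^2=\lim_{R\to\infty}\frac{E(D_R^2\,|\,\cI)}{|R|}=\sup_R\frac{E(D_R^2\,|\,\cI)}{|R|_r}\in[0,\infty]
\end{equation}
exists almost surely. Let $\nu_n^\omega$ be the conditional law of $D_{\La_n}/\sqrt{|\La_n|}$ given $\cG_{\La_n}$. For almost every $\omega$ the following holds.
\begin{itemize}
\item[(i)] If $\eta^2(\omega)<\infty$, then $\nu_n^\omega$ converges weakly to $\cN(0,\eta^2(\omega))$.
\item[(ii)] If $\eta^2(\omega)=\infty$, then $\sup_{a}\nu_n^\omega([a-K,a+K])\to0$ for every $K$.
\end{itemize}
\end{theorem}

In case (ii) no other centring can make the conditional laws tight. For rectangles of arbitrary shape we have convergence in the mean.

\begin{theorem}
Under the assumptions of Theorem 1,
$$
\sigma^2:=E\eta^2=\lim_{R\to\infty}\frac{ED_R^2}{|R|}\le\liminf_{R\to\infty}\frac{\Var H_R}{|R|}.
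$$
If $\sigma^2<\infty$, then for every real $t$ and for $R\to\infty$,
$$
\frac{E_RD_R^2}{|R|}\to\eta^2\quad\text{and}\quad E_R\exp\Big(\frac{itD_R}{\sqrt{|R|}}\Big)\to\exp\Big(-\frac{t^2\eta^2}2\Big)\qquad\text{in }L^1 .
$$
\end{theorem}

Suppose that the action is ergodic and $\sigma^2<\infty$, and put $b_R=(E_RH_R-EH_R)/\sqrt{|R|}$. Theorem 2 gives
$$
E\exp\Big(it\,\frac{H_R-EH_R}{\sqrt{|R|}}\Big)=e^{-t^2\sigma^2/2}\,Ee^{itb_R}+o(1).
$$
So the ordinary CLT can fail only through the boundary term $b_R$.

\medskip
\noindent\underline{Example 1.} Let $\xi_{i,j}=X_iY_j$, where the $X_i$ and $Y_j$ are independent fair signs, and let $f=\xi_{0,0}$. This is a field of martingale differences whose limit law is that of a product of two independent normal variables (\cite{WaW}, \cite{V19}). It is also a Markov field, since three corners of a unit square determine the fourth. Here $D_\La=0$, and the whole non-normal limit comes from the boundary term.
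\medskip

For Gibbs fields the finiteness of $\eta^2$ is automatic at almost every parameter. We describe the models. Let $\Omega=Y\times S^{\Z^d}$. The space $Y$ of environments carries a $\Z^d$ action and a fixed invariant probability measure; it may be a single point. Let $\lambda$ be a probability measure on $S$. Let $f_0:\Omega\to\R$ and $f:\Omega\to\R^m$ be bounded measurable functions of the environment and of the spins in $W$.

We also allow a measurable set of forbidden patterns in $S^W$. If it is not empty, we assume that there is a state $s_0$ with $\lambda\{s_0\}>0$ such that an allowed pattern stays allowed when any of its spins is changed to $s_0$. A configuration is {\it admissible} if it contains no translate of a forbidden pattern.

For $\theta\in\R^m$ and admissible $\omega$, the finite volume Gibbs distribution $\gamma^\omega_{\La,\theta}$ keeps the environment and the spins outside $\La$ as in $\omega$. It gives the spins in $\La$ the density
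$$
Z_\La^\omega(\theta)^{-1}\exp\big(H_\La(f_0)+\theta\cdot H_\La(f)\big)\,1_{\rm admissible}
$$
with respect to $\lambda^{\La}$. A {\it stationary Gibbs measure} for $\theta$ is an invariant probability measure $\mu$ on admissible configurations, with the given marginal on $Y$, whose conditional law given $\cG_\La$ is $\gamma^\omega_{\La,\theta}$ for every finite $\La$. Under such a measure the field is Markov.

A change of the spins outside a rectangle $R$ changes $\log Z^\omega_R(\theta)$ by at most a constant times $|R^r\setminus R|$. (If there are forbidden patterns, compare with configurations equal to $s_0$ in a layer of width $r$.) By the classical subadditivity argument (cf.\ \cite{Ge}), the {\it pressure}
\begin{equation}\label{pressure}
P(\theta)=\lim_{R\to\infty}\frac1{|R|}\int\log Z_R^\omega(\theta)\,\mu(d\omega)
\end{equation}
therefore exists and is the same for all laws $\mu$ of admissible boundary conditions with the given marginal on $Y$. It is finite and convex. We call $\theta$ {\it regular} if
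$$
\limsup_{h\to0}\frac{P(\theta+h)+P(\theta-h)-2P(\theta)}{|h|^2}<\infty .
$$
When $\theta$ is the inverse temperature, this says that the specific heat is finite.

\begin{theorem}
Lebesgue almost every $\theta\in\R^m$ is regular. Let $\theta$ be regular and let $\mu$ be any stationary Gibbs measure for $\theta$. There is an invariant, integrable, nonnegative definite random matrix $\Sigma$ with the following properties.
\begin{itemize}
\item[(i)] For $\mu$-almost every $\omega$, the law of
$$
\frac{H_{\La_n}-\gamma^\omega_{\La_n,\theta}(H_{\La_n})}{\sqrt{|\La_n|}}
$$
under $\gamma^\omega_{\La_n,\theta}$ converges weakly to $\cN(0,\Sigma(\omega))$.
\item[(ii)] For every $t\in\R^m$, $\ \log E_R\exp(t\cdot D_R/\sqrt{|R|})\to\frac12\,t\cdot\Sigma t$ in probability as $R\to\infty$.
\item[(iii)] For every rectangle $B$, $\ \Sigma\ge E(D_BD_B^{\top}\,|\,\cI)/|B|_r$. If $P$ has a second order expansion at $\theta$, then $E\Sigma\le\nabla^2P(\theta)$.
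\end{itemize}
\end{theorem}

The theorem covers the energy at almost every temperature in all Potts and $O(N)$ models, ferromagnetic or not, in lattice gauge theories with a compact group, and in spin glasses with bounded couplings of finite range. It also covers the number of hard spheres at almost every activity (Section 4). The next two examples show that neither the centring nor the exceptional set of parameters can be removed.

\medskip
\noindent\underline{Example 2.} Take the symmetric mixture of the two low temperature phases of the Ising ferromagnet, with magnetisations $\pm m^*$, and multiply the spin at $x$ by $(-1)^{x_1}$. This is an ergodic Gibbs measure for an interaction which is antiferromagnetic in the first direction. In the two phases the sum of the spins in $\La_n$ has mean $\pm m^*(2n+1)^{d-1}$ and normal fluctuations of order $n^{d/2}$. With a deterministic centring the limit is thus not normal for $d=2$, and there is no tightness for $d\ge3$. By Pirogov--Sinai theory the two striped phases persist in a small uniform field, so this happens on an open set of parameters.

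\medskip
\noindent\underline{Example 3.} Take the critical Ising model on $\Z^2$ and $f=\xi_0$. The spins are obtained by giving independent fair signs to the Fortuin--Kasteleyn clusters $C_x$, which are finite and have infinite mean size (cf.\ \cite{Gr}). Conditioning on the clusters and on the signs of those not contained in $R$, we get $ED_R^2\ge\sum_{x\in R}E(|C_x|;\,C_x\subset R)$. Hence $\sigma^2=\infty$, and by ergodicity we are in case (ii) of Theorem 1.
\medskip

The closest earlier result is due to Peligrad \cite{P}. For a stationary, totally ergodic Markov chain whose partial sums satisfy $\sup_n ES_n^2/n<\infty$, she proved that $(S_n-E(S_n|\xi_0,\xi_n))/\sqrt n$ is asymptotically normal. Theorem 2 is a version of this for fields, and it rests on the same idea of blocks which are independent given their boundaries. For Gibbs fields, conditioning on a grid goes back at least to \cite{DT}. CLTs which need no uniqueness of the Gibbs measure were proved in \cite{JK} and \cite{CJ} for sums in which {\it each term} is centred given all the other spins. Such terms are martingale differences, and those theorems apply to the pseudo-likelihood. They do not apply to the energy or to the likelihood.

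There are two main steps beyond the block argument. To get almost sure convergence we have to exclude exceptional cubes at infinitely many scales, with no rate of convergence at hand. From the exceptional cubes of each scale we build a bounded test function, and we show that the test functions of different scales are almost orthogonal (Lemma 8). For Theorem 3 we compare each finite volume with the infinite volume pressure, without the usual surface error; this is inequality \eqref{key}.

We do not treat interactions of infinite range, and we do not claim equality in the last assertion of Theorem 3.

\section{Proofs of Theorems 1 and 2}

If $B\subset\La$, then $H_\La-H_B$ and $E_\La H_\La$ are $\cG_B$-measurable. Hence
\begin{equation}\label{proj}
D_B=D_\La-E_BD_\La .
\end{equation}
Let $\cI_L$ be the $\sigma$-algebra of sets invariant under $T_x$, $x\in L\Z^d$. Then $\cI\subset\cI_L\subset\cG_\La$ modulo null sets, for every finite $\La$. Indeed, a set in $\cI_L$ can be approximated by sets in $\cF_A$ with $A$ finite, and these can be translated away from $\La$.

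We call finite sets {\it separated} if their mutual distances exceed $r$.

\begin{lemma}
Let $B_1,\dots,B_k$ be separated subsets of a finite set $\La$, with union $B$.
\begin{itemize}
\item[(a)] Let $g_i$ be $\cF_{B_i^r}$-measurable. Given $\cG_B$, the $g_i$ are independent, and $g_i$ has the same conditional law as given $\cG_{B_i}$.
\item[(b)] $D_B=\sum_iD_{B_i}$ and $E_\La D_\La^2=\sum_iE_\La D_{B_i}^2+E_\La(D_\La-D_B)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi_i$ be a bounded function of $g_i$. For $j\ne i$, $\phi_j$ is $\cG_{B_i}$-measurable. By the Markov property, $E_{B_i}\phi_i$ is $\cG_B$-measurable. Using $E_B=E_BE_{B_i}$ for $i=1,\dots,k$ in turn, we get $E_B\prod_i\phi_i=\prod_iE_{B_i}\phi_i$. This is (a).

No translate of $W$ meets two of the sets, so $H_B=\sum_iH_{B_i}$. Moreover $H_{B_i}$ and $D_{B_i}$ are $\cF_{B_i^r}$-measurable. Now (b) follows from (a) and \eqref{proj}.
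\end{proof}

\begin{lemma}
Let $\varphi\ge0$ be a translation invariant function of rectangles. Suppose that $\varphi(R)\ge\sum_i\varphi(B_i)$ whenever the $B_i$ are separated rectangles in $R$. Then
$$
\lim_{R\to\infty}\varphi(R)/|R|=\sup_B\varphi(B)/|B|_r .
$$
\end{lemma}

\begin{proof}
For fixed $B$, the rectangle $R$ contains $(1-o(1))|R|/|B|_r$ separated translates of $B$. This bounds the lower limit from below. The upper limit is at most the supremum because $|R|_r/|R|\to1$.
\end{proof}

Let $L>r$. The {\it core} of a cube $Q=a+\{0,\dots,L-1\}^d$ is $Q^\circ=a+\{0,\dots,L-r-1\}^d$. Disjoint cubes have separated cores. The {\it grid} $(L,u)$ consists of the cubes of side $L$ with $a\in u+L\Z^d$. Let $O(\La)$ be the union of the cores of the cubes of the grid which are contained in $\La$. For a cube $Q$ of the grid put
$$
A_{L,u}=L^{-d}E(D_{Q^\circ}^2\,|\,\cI_L).
$$
The average of $A_{L,u}$ over $u\in\{0,\dots,L-1\}^d$ is $\bar A_L=L^{-d}E(D_{Q^\circ}^2\,|\,\cI)$.

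\begin{lemma}
Fix a grid $(L,u)$. The conditional law of $D_{O(\La)}/\sqrt{|\La|}$ given $\cG_{O(\La)}$ converges weakly to $\cN(0,A_{L,u})$. This holds almost surely along $\La=\La_n$, and in probability along rectangles $\La=R\to\infty$.
\end{lemma}

\begin{proof}
By Lemma 4, $D_{O(\La)}$ is the sum of the conditionally independent centred variables $D_{Q^\circ}$, $Q\subset\La$. For $M\ge0$, the ergodic theorem for the action of $L\Z^d$ (cf.\ \cite{Kr}) gives
$$
\frac1{|\La|}\sum_{Q\subset\La}E_{Q^\circ}\big(D_{Q^\circ}^21_{|D_{Q^\circ}|\ge M}\big)\to L^{-d}E\big(D_{Q^\circ}^21_{|D_{Q^\circ}|\ge M}\,\big|\,\cI_L\big),
$$
almost surely along $\La_n$ and in $L^1$ along rectangles. For $M=0$ this is the convergence of the variances. Letting $M\to\infty$ we get Lindeberg's condition.
\end{proof}

\begin{proof}[Proof of \eqref{eta} and of Theorem 2]
By Lemma 4(b), Lemma 5 applies to $ED_R^2$ and, almost surely, to $E(D_R^2|\cI)$. This gives \eqref{eta}. Fatou's lemma and the formula with the supremum give $E\eta^2=\lim ED_R^2/|R|$. Clearly $ED_R^2\le\Var H_R$.

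Let $\sigma^2<\infty$. By \eqref{eta} we have $\bar A_L\le\eta^2$, and
$$
\varepsilon(L):=\|\eta^2-\bar A_L\|_1=\sigma^2-L^{-d}ED_{Q^\circ}^2\to0\qquad(L\to\infty).
$$
Fix a grid. By Lemma 4(b),
\begin{equation}\label{approx}
\lim_{R\to\infty}\|D_R-D_{O(R)}\|_2^2/|R|=\varepsilon(L).
\end{equation}
The averages $|R|^{-1}\sum_{Q\subset R}D_{Q^\circ}^2$ converge in $L^1$ to $A_{L,u}$, which is $\cG_R$-measurable. Using Lemma 4(b) again, we get
$$
\limsup_{R\to\infty}\big\|E_RD_R^2/|R|-A_{L,u}\big\|_1\le\varepsilon(L).
$$
Averaging over $u$ and letting $L\to\infty$, we see that $E_RD_R^2/|R|\to\eta^2$ in $L^1$. Consequently
\begin{equation}\label{Aeta}
\|A_{L,u}-\eta^2\|_1\le\varepsilon(L)\qquad\text{for every }u .
\end{equation}
By Lemma 6, \eqref{approx} and \eqref{Aeta},
$$
\limsup_{R\to\infty}\big\|E_Re^{itD_R/\sqrt{|R|}}-e^{-t^2\eta^2/2}\big\|_1\le|t|\,\varepsilon(L)^{1/2}+t^2\varepsilon(L)/2 .
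$$
It remains to let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Write $E_n=E_{\La_n}$ and $\cG_\infty=\bigcap_n\cG_{\La_n}$. For uniformly bounded real random variables $X_n$ we have Hunt's inequality
\begin{equation}\label{hunt}
\limsup_nE_nX_n\le E(\limsup_nX_n\,|\,\cG_\infty)\qquad\text{a.s.}
\end{equation}
It follows from the reverse martingale theorem applied to $\sup_{n\ge N}X_n$.

We begin with (ii). Fix a grid and $K$. Let $c_n$ be the supremum over $a$ of the conditional probability, given $\cG_{O(\La_n)}$, that $D_{O(\La_n)}/\sqrt{|\La_n|}\in[a-K,a+K]$. By \eqref{proj}, $D_{\La_n}-D_{O(\La_n)}$ is $\cG_{O(\La_n)}$-measurable. Hence $\sup_a\nu_n^\omega([a-K,a+K])\le E_nc_n$. By Lemma 6 and \eqref{hunt},
$$
\limsup_nE_nc_n\le\min(1,KA_{L,u}^{-1/2}).
$$
There are countably many grids, and $\sup_{L,u}A_{L,u}\ge\lim_L\bar A_L=\eta^2$. This proves (ii).

For (i) we may condition $\mu$ on an invariant set $\{\eta^2\le M\}$. This set belongs to every $\cG_\La$, so the conditional laws do not change. From now on we thus suppose $\sigma^2<\infty$.

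We use a stationary system of dyadic cubes. Let $\zeta$ be uniformly distributed on the $d$-th power of the group of $2$-adic integers, independently of $\omega$. The {\it dyadic cubes of level $j$} are the cubes $a+\{0,\dots,2^j-1\}^d$ with $a+\zeta\equiv0\pmod{2^j}$. We let $T_x$ act on $\zeta$ by adding $x$, and we include $\zeta$ in the environment. The field is still stationary and Markov, and $D_\La$, $\nu_n^\omega$ and $\sigma^2$ are unchanged. Statements about sets which depend on $\zeta$ are to be read with $\zeta$ fixed.

Fix $\ell$ with $2^\ell>r$ and put $\varepsilon=\varepsilon(2^\ell)$. The core of a dyadic cube $Q$ of level $j>\ell$ contains the cores of its $2^d$ children $Q'$. Put
$$
d_Q=D_{Q^\circ}-\sum_{Q'}D_{Q'^\circ}.
$$
Let $\cQ_n$ be the family of dyadic cubes of level at least $\ell$ which are contained in $\La_n$. Let $O_n$ be the union of the cores of its maximal elements. By Lemma 4(b) and \eqref{proj},
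$$
D_{\La_n}=Y_n+M_n+V_n,
$$
where
$$
Y_n=\sum_{\substack{Q\in\cQ_n\\ \text{level }\ell}}D_{Q^\circ},\qquad M_n=\sum_{\substack{Q\in\cQ_n\\ \text{level }>\ell}}d_Q,\qquad V_n=D_{\La_n}-D_{O_n}=E_{O_n}D_{\La_n}.
$$
The term $Y_n$ is covered by Lemma 6. For the other two we use the following lemmas, which are proved below.

\begin{lemma}
For every $\delta>0$,
$$
E\limsup_n\,\mu\big(|M_n|>\delta\sqrt{|\La_n|}\ \big|\ \cG_{\La_n}\big)\le\delta+\varepsilon/\delta^3 .
$$
\end{lemma}

\begin{lemma}
Almost surely, $n^{-d/2}E_n|V_n|\to0$.
\end{lemma}

The cubes of level $\ell$ form a grid $(2^\ell,u)$, where $u$ depends on $\zeta$ and takes finitely many values. By Lemma 6 and \eqref{hunt},
$$
E_n\exp\big(itY_n/\sqrt{|\La_n|}\big)\to\exp(-t^2A_{2^\ell,u}/2)\qquad\text{a.s.}
$$
Together with \eqref{Aeta} and the two lemmas, this gives
$$
E\limsup_n\big|E_ne^{itD_{\La_n}/\sqrt{|\La_n|}}-e^{-t^2\eta^2/2}\big|\le t^2\varepsilon/2+|t|\delta+2\delta+2\varepsilon/\delta^3 .
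$$
The left side does not depend on $\ell$ or $\delta$. Letting $\ell\to\infty$ and then $\delta\to0$, we see that it vanishes. By Fubini's theorem, for almost every $\omega$ the characteristic function of $\nu_n^\omega$ converges to $\exp(-t^2\eta^2(\omega)/2)$ for Lebesgue almost every $t$. This suffices for L\'evy's continuity theorem, and (i) follows.
\end{proof}

\medskip
\centerline{\it Proofs of Lemmas 7 and 8}

\begin{proof}[Proof of Lemma 7]
For $j\ge\ell$ let $O_{n,j}$ be the union of the cores of the cubes which are maximal among the elements of $\cQ_n$ of level at most $j$. These sets increase with $j$. For $j>\ell$ we have
$$
D_{O_{n,j}}-D_{O_{n,j-1}}=\sum_{Q\in\cQ_n,\ \text{level }j}d_Q .
$$
By \eqref{proj}, this variable is $\cG_{O_{n,j-1}}$-measurable and has conditional mean zero given $\cG_{O_{n,j}}$. By Lemma 4(a), its conditional variance is the sum of the corresponding $E_{Q^\circ}d_Q^2$. Thus $M_n$ is the last term of a martingale indexed by decreasing $j$, whose $\sigma$-algebras all contain $\cG_{\La_n}$.

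Let $Q_j$ be the dyadic cube of level $j$ containing $0$. The predictable quadratic variation of the martingale satisfies
$$
\langle M\rangle_n=\sum_{Q\in\cQ_n,\ \text{level }>\ell}E_{Q^\circ}d_Q^2\le\sum_{x\in\La_n}U_xw,\qquad w=\sum_{j>\ell}2^{-jd}E_{Q_j^\circ}d_{Q_j}^2 .
$$
By Lemma 4(b), $Ed_{Q_j}^2=ED_{Q_j^\circ}^2-2^dED_{Q_{j-1}^\circ}^2$. The series for $Ew$ therefore telescopes, and $Ew=\varepsilon$. By the pointwise ergodic theorem, $\limsup_n\langle M\rangle_n/|\La_n|\le\bar w$ for a random variable $\bar w$ with $E\bar w=\varepsilon$.

Stop the martingale just before its predictable quadratic variation exceeds $\delta^3|\La_n|$. Chebyshev's inequality gives
$$
\mu\big(|M_n|>\delta\sqrt{|\La_n|}\ \big|\ \cG_{\La_n}\big)\le\delta+\mu\big(\langle M\rangle_n>\delta^3|\La_n|\ \big|\ \cG_{\La_n}\big).
$$
By \eqref{hunt}, the upper limit of the last term is at most $\mu(\bar w\ge\delta^3\,|\,\cG_\infty)$. The expectation of this is at most $\varepsilon/\delta^3$.
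\end{proof}

\begin{proof}[Proof of Lemma 8]
The letter $C$ denotes constants depending only on $d$ and $r$.

\smallskip
{\it Step 1: a duality inequality.} Call a bounded real function $g$ a {\it test function} if there is a cube $B$ such that $g$ is $\cF_{B^r}$-measurable and $E_Bg=0$. Any larger cube then has the same property, so test functions form a vector space. By \eqref{proj}, the number $\Phi(g)=E(gD_B)$ does not depend on the choice of $B$. As is customary in fluctuation theory, put
$$
[g,g']=\sum_{x\in\Z^d}E(g\,U_xg').
$$
For test functions this sum is finite, since $U_xg'$ is $\cG_B$-measurable for large $x$.

Let $G_n$ be the sum of the $U_xg$ with $x+B\subset\La_n$. Then $E(G_nD_{\La_n})/|\La_n|\to\Phi(g)$ and $EG_n^2/|\La_n|\to[g,g]$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
\Phi(g)^2\le\sigma^2[g,g].
\end{equation}

\smallskip
{\it Step 2: one test function for each scale.} Fix $\delta>0$. For $k\ge\ell$, call an integer $n\in[2^k,2^{k+1})$ {\it exceptional} if $E_n|V_n|>\delta2^{kd/2}$. Let $F_k$ be the event that this interval contains an exceptional integer, and let $p_k=\mu(F_k)$. By the Borel--Cantelli lemma it suffices to prove $\sum_kp_k<\infty$.

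Let $F_{k,n}$ be the event that $n$ is the largest exceptional integer in $[2^k,2^{k+1})$. The $\sigma$-algebras $\cG_{\La_n}$ decrease, so $F_{k,n}\in\cG_{\La_n}$. Define
$$
g_{k,n}=1_{F_{k,n}}\big(\sgn V_n-E_n\sgn V_n\big),\qquad g_k=\sum_{2^k\le n<2^{k+1}}g_{k,n}.
$$
Then $|g_k|\le2\cdot1_{F_k}$, and
\begin{equation}\label{two}
E_ng_{k,n}=0,\qquad g_{k,n}\text{ is }\cG_{O_n}\text{-measurable}.
\end{equation}
By the Markov property, $V_n$, $E_n|V_n|$ and $E_n\sgn V_n$ are $\cF_{\La_n^r}$-measurable. Hence $g_k$ is a test function with the cube $B_k=\La_{2^{k+1}}$. Dyadic cubes contained in $\La_n$, $n<2^{k+1}$, have level at most $k+1$. So $g_k$ depends on $\zeta$ only through $\zeta$ modulo $2^{k+1}$. By \eqref{proj}, \eqref{two} and $E_nV_n=0$,
\begin{equation}\label{lower}
\Phi(g_k)=\sum_nE(g_{k,n}D_{\La_n})=\sum_nE(g_{k,n}V_n)=\sum_nE\big(1_{F_{k,n}}E_n|V_n|\big)\ge\delta\,2^{kd/2}p_k .
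\end{equation}

\smallskip
{\it Step 3: almost orthogonality.} Let $\ell\le j\le k$ and $s=k-j$. We prove that
\begin{equation}\label{orth}
\big|[g_k,g_j]\big|\le C\,2^{(k+j)d/2}\,(1+s)^{1/2}\,2^{-s/4}\,p_k^{3/4}p_j^{1/4}.
\end{equation}

Fix $\zeta$. The function $U_xg_j$ is $\cF_{x+B_j^r}$-measurable and satisfies $E_{x+B_j}U_xg_j=0$. By the first property in \eqref{two}, $E(g_{k,n}U_xg_j\,|\,\zeta)=0$ if $x+B_j^r$ does not meet $\La_n$. By the second, the same holds if $x+B_j\subset O_n$. Let $X(n)$ be the set of the remaining points $x$.

Divide $[2^k,2^{k+1})$ into $2^s$ intervals $I$ of length $2^j$. We claim that $\bigcup_{n\in I}X(n)$ is contained in a union $X_I$ of at most
$$
N=C(1+s)2^{s(d-1)}
$$
dyadic cubes of level $j+3$. Indeed, let $n\in I$ and $x\in X(n)$, and choose $y\in(x+B_j)\setminus O_n$. There are two cases.
\begin{itemize}
\item The point $y$ lies in no element of $\cQ_n$ of level $j+1$. Then $x$ is within distance $C2^j$ of the boundary of $\La_n$, hence of the boundary of $\La_{\min I}$. Such points are covered by $C2^{s(d-1)}$ cubes of level $j+3$.
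\item The point $y$ lies in $Q\setminus Q^\circ$, where $Q$ is a maximal element of $\cQ_n$ of level $i$, $j<i\le k+1$. The parent of $Q$ is not contained in $\La_n$, so $Q$ is within distance $C2^i$ of the boundary of $\La_{\min I}$. There are at most $C2^{(k-i)(d-1)}$ such cubes $Q$. For each of them, the points within distance $2^{j+1}$ of $Q\setminus Q^\circ$ are covered by $C2^{(i-j)(d-1)}$ cubes of level $j+3$.
\end{itemize}
Summing over $i$ proves the claim.

Put $G_I=\sum_{x\in X_I}U_xg_j$. Since $X_I$ depends only on $\zeta$, we have
$$
[g_k,g_j]=\sum_I\sum_{n\in I}E(g_{k,n}G_I).
$$
The events $F_{k,n}$ are disjoint, so by H\"older's inequality
\begin{equation}\label{holder}
\big|[g_k,g_j]\big|\le2E\big(1_{F_k}\max_I|G_I|\big)\le2p_k^{3/4}\Big(\sum_IEG_I^4\Big)^{1/4}.
\end{equation}

Split $X_I$ into the $b=2^{(j+3)d}$ residue classes modulo $2^{j+3}$. Each class $X$ has at most $N$ points, and the cubes $x+B_j$, $x\in X$, are separated. By Lemma 4(a), the variables $U_xg_j$, $x\in X$, are conditionally independent and centred. They are bounded by $2$. For at most $N$ independent centred variables bounded by $2$, with total variance $v\le4N$, the fourth moment of the sum is at most $4v+3v^2\le16Nv$. Therefore
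$$
E(G_I^4\,|\,\zeta)\le b^3\sum_XE\Big(\Big(\sum_{x\in X}U_xg_j\Big)^4\,\Big|\,\zeta\Big)\le16\,b^3N\sum_{x\in X_I}E(U_xg_j^2\,|\,\zeta).
$$
The number $E(U_xg_j^2\,|\,\zeta)$ is a function of $\zeta+x$ modulo $2^{j+1}$. Its average over $x$ in a cube of level $j+3$ is thus $Eg_j^2\le4p_j$. Hence $EG_I^4\le64\,b^4N^2p_j$. By \eqref{holder},
$$
\big|[g_k,g_j]\big|\le C\,2^{s/4}\,2^{jd}\,(1+s)^{1/2}\,2^{s(d-1)/2}\,p_k^{3/4}p_j^{1/4},
$$
which is \eqref{orth}.

\smallskip
{\it Step 4: summation over the scales.} Let $g=\sum_{k=\ell}^K2^{-kd/2}g_k$ and $p=\sum_{k=\ell}^Kp_k$. By \eqref{lower}, $\Phi(g)\ge\delta p$. By \eqref{orth} and the inequality $p_k^{3/4}p_j^{1/4}\le p_k+p_j$, we have $[g,g]\le Cp$. Now \eqref{dual} gives $p\le C\sigma^2/\delta^2$ for every $K$. Hence $\sum_kp_k<\infty$.
\end{proof}

\section{Gibbs fields: proof of Theorem 3}

By Alexandrov's theorem, a finite convex function on $\R^m$ has a second order Taylor expansion at Lebesgue almost every point (cf.\ \cite{EG}). So almost every $\theta$ is regular.

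Let $\mu$ be a stationary Gibbs measure for $\theta$. For $h\in\R^m$ put
$$
K(\La,h)=E\log E_\La\exp(h\cdot D_\La).
$$
By Jensen's inequality, $K\ge0$. Let $B_1,\dots,B_k$ be separated subsets of $\La$, with union $B$. By \eqref{proj} and Lemma 4,
$$
E_\La e^{h\cdot D_\La}=E_\La\exp\Big(h\cdot E_BD_\La+\sum_i\log E_{B_i}e^{h\cdot D_{B_i}}\Big).
$$
We apply Jensen's inequality to $E_\La$ and use $E_\La D_\La=0$. This gives $K(\La,h)\ge\sum_iK(B_i,h)$.

On the other hand, by the definition of a Gibbs measure,
$$
K(R,h)=\int\big(\log Z_R^\omega(\theta+h)-\log Z_R^\omega(\theta)\big)\,\mu(d\omega)-|R|_r\,h\cdot Ef .
$$
By \eqref{pressure}, $K(R,h)/|R|$ converges to $\kappa(h)=P(\theta+h)-P(\theta)-h\cdot Ef$. Lemma 5 now shows that for every rectangle $R$ and every $h$,
\begin{equation}\label{key}
0\le E\log E_R\exp(h\cdot D_R)\le|R|_r\,\kappa(h).
\end{equation}

Let $\theta$ be regular. We have $\kappa\ge0$, and $\kappa(h)+\kappa(-h)$ is the second difference of $P$ at $\theta$. So there is a constant $c$ with $\kappa(h)\le c|h|^2$ for small $h$. As $D_R$ is bounded, we may put $h=st$ in \eqref{key}, divide by $s^2$ and let $s\to0$. We obtain
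\begin{equation}\label{var}
\frac{E(t\cdot D_R)^2}{|R|_r}\le\liminf_{s\to0}\frac{\kappa(st)+\kappa(-st)}{s^2}\le2c|t|^2 .
\end{equation}
Thus $\sigma^2<\infty$ for each of the functions $t\cdot f$. By \eqref{eta} and polarisation, the limit
$$
\Sigma=\lim_{R\to\infty}E(D_RD_R^\top\,|\,\cI)/|R|
$$
exists almost surely and is integrable, and $t\cdot\Sigma t$ is the variable $\eta^2$ belonging to $t\cdot f$. Assertion (iii) follows from \eqref{eta} and \eqref{var}.

By Theorem 1, $E_{\La_n}\exp(it\cdot D_{\La_n}/\sqrt{|\La_n|})\to\exp(-t\cdot\Sigma t/2)$ almost surely, for each $t\in\R^m$. The theorems of Fubini and L\'evy give (i), as before.

For (ii), put $X_R=D_R/\sqrt{|R|}$ and $L_R(t)=\log E_Re^{t\cdot X_R}$. This is nonnegative, and by \eqref{key} we have $\limsup_REL_R(2t)\le4c|t|^2$. So $L_R(2t)$ is bounded in probability as $R\to\infty$. For $M>0$,
$$
0\le e^{L_R(t)}-E_R\min(e^{t\cdot X_R},M)\le e^{L_R(2t)}/M .
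$$
By Theorem 2, $E_R\min(e^{t\cdot X_R},M)$ converges in probability to the integral of $\min(e^x,M)$ with respect to $\cN(0,t\cdot\Sigma t)$. Letting $M\to\infty$ we get (ii). \qed

\section{Applications}

\centerline{\it Maximum likelihood estimation}
\medskip

Suppose that the environment and the spins in $R^r$ are observed and that $\theta$ is unknown. The maximum likelihood estimator $\hat\theta_R$ maximises the density of the spins in $R$ given the observed boundary. That is, it maximises the concave function
$$
l_R(\vartheta)=\vartheta\cdot H_R-\log Z_R^\omega(\vartheta),\qquad\vartheta\in\R^m .
$$
Let $J_R=-\nabla^2l_R(\hat\theta_R)$ be the observed information. The score $\nabla l_R(\theta)$ is exactly $D_R$, so the centring used in this paper is the one that the problem requires.

Consistency of maximum likelihood estimators is known without uniqueness of the Gibbs measure (\cite{C}; see \cite{DL} for point processes). As far as we know, asymptotic normality has been available only for special models or under further assumptions, such as weak dependence (cf.\ \cite{Gi}, \cite{J} and the discussion in \cite{DL}).

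\begin{theorem}
Suppose that there is a cube $B$ such that the covariance matrix of $H_B$ under $\gamma^\omega_{B,\theta}$ is nonsingular for every admissible $\omega$. (This does not depend on $\theta$.) Let $\theta$ be regular, as almost every $\theta$ is, and let $\mu$ be any stationary Gibbs measure for $\theta$. With probability tending to one as $R\to\infty$, the estimator $\hat\theta_R$ exists and is unique. Moreover, in distribution,
$$
\sqrt{|R|}\,(\hat\theta_R-\theta)\to\Sigma^{-1/2}N,\qquad J_R^{1/2}(\hat\theta_R-\theta)\to N,\qquad2\big(l_R(\hat\theta_R)-l_R(\theta)\big)\to\chi^2_m ,
$$
where $N$ is a standard normal vector in $\R^m$ independent of $\Sigma$.
\end{theorem}

\begin{proof}
By Theorem 3(iii), $\Sigma$ is almost surely positive definite. In the notation of Section 3,
$$
l_R\big(\theta+t/\sqrt{|R|}\big)-l_R(\theta)=t\cdot X_R-L_R(t).
$$
Since $\Sigma$ is $\cG_R$-measurable, Theorem 2 shows that $(X_R,\Sigma)$ converges in distribution to $(\Sigma^{1/2}N,\Sigma)$.

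By Theorem 3(ii), every sequence $R\to\infty$ has a subsequence along which, almost surely, $L_R(t)\to t\cdot\Sigma t/2$ for all rational $t$. By convexity this convergence is locally uniform. The functions $e^{L_R}$ extend to entire functions on $\mathbb C^m$, bounded in modulus by $e^{L_R(\operatorname{Re}t)}$. By Vitali's theorem their derivatives converge as well. Thus $L_R(t)\to t\cdot\Sigma t/2$ and $\nabla^2L_R(t)\to\Sigma$ in probability, uniformly on compact sets.

We finish by the usual argument for concave criteria. The function $t\cdot X_R-t\cdot\Sigma t/2$ has its maximum at $t_R=\Sigma^{-1}X_R$, which is bounded in probability. Let $\delta>0$. With probability tending to one, the concave function $t\cdot X_R-L_R(t)$ is strictly concave on the ball $|t-t_R|\le\delta$, and is smaller on its boundary than at its centre. It then has a unique maximum on $\R^m$, and this lies in the ball. Therefore, in probability,
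$$
\sqrt{|R|}\,(\hat\theta_R-\theta)-\Sigma^{-1}X_R\to0,\qquad\frac{J_R}{|R|}\to\Sigma,\qquad2\big(l_R(\hat\theta_R)-l_R(\theta)\big)-X_R\cdot\Sigma^{-1}X_R\to0 .
$$
The three assertions follow.
\end{proof}

The last two limits do not depend on $\mu$. At almost every parameter the usual confidence regions are thus asymptotically correct, whichever stationary phase or mixture of phases produced the data.

\bigskip
\centerline{\it A local limit theorem}
\medskip

The passage from the integral to the local theorem follows Dobrushin and Tirozzi \cite{DT}. Theorem 3 supplies the integral theorem which their argument takes as a hypothesis.

\begin{theorem}
In the setting of Theorem 3, let $m=1$, let $f$ be integer valued, and let $\theta$ be regular. Suppose that there are a cube $B$ and $c>0$ such that, for every admissible $\omega$, the law of $H_B$ under $\gamma^\omega_{B,\theta}$ gives mass at least $c$ to each of two consecutive integers. Put $a_n=\gamma^\omega_{\La_n,\theta}(H_{\La_n})$. Then for $\mu$-almost every $\omega$ we have $\Sigma=\Sigma(\omega)>0$ and
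$$
\sup_{k\in\Z}\Big|\sqrt{|\La_n|}\;\gamma^\omega_{\La_n,\theta}(H_{\La_n}=k)-\frac1{\sqrt{2\pi\Sigma}}\exp\Big(-\frac{(k-a_n)^2}{2\Sigma|\La_n|}\Big)\Big|\to0 .
$$
\end{theorem}

\begin{proof}
Theorem 3(iii) gives $\Sigma>0$. For some $c_1>0$ and all $|t|\le\pi$,
$$
|E_Be^{itH_B}|\le1-2c+2c\cos(t/2)\le e^{-c_1t^2}.
$$
Place as many separated translates of $B$ in $\La_n$ as possible. By Lemma 4 and \eqref{proj}, there is $c_2>0$ such that $|E_{\La_n}e^{itH_{\La_n}}|\le\exp(-c_2t^2|\La_n|)$ for $|t|\le\pi$ and large $n$. In the Fourier inversion formula we substitute $t=s/\sqrt{|\La_n|}$. The assertion follows from Theorem 3(i) by dominated convergence.
\end{proof}

As an example, consider hard spheres in $\R^d$. The spin at $x$ is the set of centres in the unit cell at $x$, and $\lambda$ is the Poisson law on the cell, conditioned on the absence of overlaps. Patterns with overlapping spheres are forbidden, and $s_0$ is the empty cell. We take $f_0=0$ and let $f$ be the number of centres in the cell at $0$, so that $e^\theta$ is the activity.

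Whatever the boundary condition, a fixed large cube contains no centre, or exactly one centre, each with probability bounded from below. Hence Theorems 3, 9 and 10 apply. In every dimension, at almost every activity, and for almost every boundary condition drawn from a stationary hard sphere Gibbs measure, the number of spheres in a large cube satisfies the central and the local limit theorem.

\end{document}
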